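\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hgt}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\tRe}{\operatorname{Re}}

\begin{document}
\title{The Riemann zeta function on short vertical arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M06, Secondary: 11M26, 11L07}

\begin{abstract}
Li and Radziwi\l\l\ proved that $\zeta(s)$ is non-zero at one third of the points of a vertical arithmetic progression on the critical line, counted over a dyadic range. We show that an explicit positive proportion of the points are not zeros in every interval $[T,T+T^a]$ with $a>\frac13$ and $T$ large. The proportion is $\frac15$ at $a=\frac12$ and increases to $\frac13$ at $a=1$. We also extend their twisted second moment theorem to short intervals, and show that at most $T^{1/6+\eps}$ consecutive terms of the progression near height $T$ can be zeros. The main new input is a bound for an exponential sum over an arbitrary plane lattice.
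\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>0$, let $\beta$ be real, and put $t_\ell=\alpha\ell+\beta$ for $\ell\in\mathbb Z$. Li and Radziwi\l\l\ \cite{LR} compared averages of $\zeta(\frac12+it_\ell)$ over a dyadic range with the corresponding integrals, and deduced that at least a third of these values are non-zero. A result about dyadic ranges still allows very long stretches of the progression to consist entirely of zeros. We therefore restrict $t_\ell$ to an interval $[T,T+H]$ with $H=T^a$, and ask three questions.
\begin{enumerate}
\item For which $a$ do discrete and continuous mean values still agree?
\item For which $a$ is a positive proportion of the values $\zeta(\frac12+it_\ell)$ non-zero?
\item How many consecutive points $\frac12+it_\ell$ can be zeros?
\end{enumerate}

The bound for the off-diagonal terms in \cite{LR} is $T^{1/2+\eps}$ even without a mollifier, and this exceeds $H$ when $a\le\frac12$. By finding cancellation in those terms we reach $a>\frac13$, the exponent in the classical mean square theorem of Balasubramanian \cite{Bal}. All our results are unconditional and uniform in $\beta$.

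\subsection{Mean value estimates}
Let $\phi$ be a fixed smooth function supported in $[0,1]$, and put $w(t)=\phi((t-T)/H)$. Our first result carries Theorem 1 of \cite{LR} over to short intervals.

\begin{theorem}\label{thm:twist}
Let $\alpha=1$, $\frac12<a<1$ and $0<\theta<\frac{3a-1}4$. Let $B(s)=\sum_{n\le T^\theta}b(n)n^{-s}$, where $b(n)\ll d_r(n)$ for some fixed $r$. Then for every $C>0$,
$$
\sum_\ell|(\zeta B)(\tfrac12+it_\ell)|^2w(t_\ell)=\int|(\zeta B)(\tfrac12+it)|^2w(t)\,dt+O_C\big(H(\log T)^{-C}\big).
$$
\end{theorem}

As $a\to1$ the range of $\theta$ tends to the range $\theta<\frac12$ of \cite{LR}. It is the range obtained by Steuding \cite{St} for the continuous mollified moment in short intervals. For further work on untwisted discrete moments over long ranges, see Kobayashi \cite{Ko}.

When $B$ is the mollifier
$$
M(s)=\sum_{n\le T^\theta}\frac{\mu(n)}{n^s}\Big(1-\frac{\log n}{\log T^\theta}\Big),\qquad\theta>0,
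$$
we can treat every $\alpha$, and shorter intervals.

\begin{theorem}\label{thm:moll}
Let $\frac16<a<1$ and $a\ne\frac12$, and put $\Phi=\alpha^{-1}H\int\phi$. Then, as $T\to\infty$,
\begin{align*}
\sum_\ell(\zeta M)(\tfrac12+it_\ell)\,w(t_\ell)&=\Phi+o(H)&&\text{if }\theta<\min(a-\tfrac16,\tfrac12),\\
\sum_\ell|(\zeta M)(\tfrac12+it_\ell)|^2w(t_\ell)&=(1+\tfrac1\theta)\Phi+o(H)&&\text{if }\theta<\tfrac14(3a-1),\\
\sum_\ell(\zeta M)(\tfrac12+it_\ell)^2\,w(t_\ell)&=\Phi+o(H)&&\text{if }\theta<\tfrac14\min(3a-1,a).
\end{align*}
\end{theorem}

For $a<\frac12$ the factor $\chi$ in the functional equation can be almost constant along the progression, as happens when $T/2\pi$ is a power of $e^{2\pi/\alpha}$. This creates secondary terms which do not occur in long intervals. We shall see that the mollifier removes them.

\subsection{Non-vanishing results}
The linear independence conjecture implies that at most two of the positive $t_\ell$ are ordinates of zeros. Putnam \cite{Pu} showed that the zeros contain no infinite progression $\frac12+i\alpha\ell$. Martin and Ng \cite{MN} obtained a proportion $\gg1/\log T$ of non-zero values in long ranges, and this became $\frac13$ in \cite{LR}. On the Riemann Hypothesis, Ford, Soundararajan and Zaharescu \cite{FSZ} obtained $\frac12$, again in long ranges.

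Let $\mathcal N(T,H)$ be the number of $t_\ell\in[T,T+H]$ with $\zeta(\frac12+it_\ell)\neq0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\frac13<a\le1$ and $H=T^a$. Then, as $T\to\infty$,
$$
\mathcal N(T,H)\ge\big(c(a)+o(1)\big)\frac H\alpha,\qquad
c(a)=\begin{cases}\dfrac{3a-1}{3a+1}&\text{if }\frac13<a\le\frac12,\\[3mm]\dfrac a{a+2}&\text{if }\frac12\le a\le1.\end{cases}
$$
\end{theorem}

The case $a=1$ is Theorem 4 of \cite{LR}. In still shorter intervals we obtain a weaker count, which bears on the third question.

\begin{theorem}\label{thm:runs}
Let $\frac16<a\le\frac13$ and $\eps>0$. Then $\mathcal N(T,T^a)\gg T^{2a-1/3-\eps}$ for large $T$. In particular, for large $T$, no $T^{1/6+\eps}$ consecutive points $\frac12+it_\ell$ with $t_\ell\in[T,2T]$ are all zeros of $\zeta(s)$.
\end{theorem}

One expects Theorem \ref{thm:main} to hold with $c(a)=1$ for every $a>0$. We do not prove this for any $a$. Our gain over \cite{LR} is in the length of the interval, and we have not tried to improve the constant at $a=1$.

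\subsection{Technical propositions}
Put $\tau=T/2\pi$, $L=\log T$, $N=T^\theta$ and $U=T^\eps$, with $\eps$ arbitrarily small. We write $X\lesssim Y$ for $X\ll T^{O(\eps)}Y$, and call a quantity \emph{negligible} if it is $O_C(T^{-C})$ for all $C$. Written without an argument, $\zeta$, $\chi$, $B$ and $M$ are evaluated at $\frac12+it$. Thus $\zeta=\chi\bar\zeta$.

A smooth complex function $w$ is \emph{admissible} if it is supported in $[T,T+H]$ and $w^{(j)}\ll_jH^{-j}$ for all $j\geq0$. For such a weight let
$$
\av F(y)=\int F(t)\,y^{it}w(t)\,dt\qquad(y>0).
$$
The letter $\rho$ denotes a positive rational number, and $\hgt\rho=pq$ if $\rho=p/q$ in lowest terms. We measure rational approximations to $y$ by
$$
q_K(\rho,y)=\hgt\rho\big(1+K|\log(y/\rho)|\big),\qquad Q_K(y)=\min_\rho q_K(\rho,y).
$$
Finally let
$$
E_j(y)=\begin{cases}H\,Q_H(y\tau^{-j})^{-1/2}&\text{if $j=0$ or $a<\frac12$},\\ T^{1/2}&\text{otherwise.}\end{cases}
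$$

\begin{prop}\label{prop:minor}
Let $a<1$ and $a\ne\frac12$. Let $B$ be a Dirichlet polynomial of length $N\le T^{1/2}$ with coefficients $\lesssim1$. The following hold uniformly in $\xi>0$, with $E_j=E_j(\xi)$.
\begin{enumerate}
\item[(i)] If $a>\frac16$, then $\av{\zeta B}(\xi)\lesssim E_0+E_1+N^{1/2}(T^{1/12}H^{1/2}+HT^{-1/4})$.
\item[(ii)] If $a>\frac13$ and $P$ is $|B|^2$ or $B^2$, then $\av{|\zeta|^2P}(\xi)\lesssim E_{-1}+E_0+E_1+N(TH)^{1/4}$.
\item[(iii)] If $a>\frac13$, then $\av{\zeta^2B^2}(\xi)\lesssim E_0+E_1+E_2+N(TH)^{1/4}+NH^{3/4}$.
\end{enumerate}
\end{prop}

At rational frequencies we use a smoothed formula of a familiar type (compare \cite{BCH,St}). We include its short proof.

\begin{prop}\label{prop:major}
Let $0<a<1$, $\delta>0$ and $\hgt\rho\le T^{1-\delta}$. Then
$$
\av{|\zeta|^2}(\rho)=\hgt\rho^{-1/2}\int w(t)\Big(\log\frac t{2\pi\hgt\rho}+2\gamma\Big)dt+O\Big(T^\eps\Big(\frac{\hgt\rho T}H\Big)^{1/2}+HT^{-2/3}\Big).
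$$
\end{prop}

Proposition \ref{prop:minor} rests on the next estimate.

\begin{prop}\label{prop:lattice}
Let $\delta>0$ and $1\le K\le T^{1-\delta}$, and put $J=(T/K)^{1/2}$ and $A=K/J$. Let $\Lambda\subset\mathbb R^2$ be a lattice of covolume $1$. Suppose that $T^{-1}\le Q\le A$ and
\begin{equation}\label{hyp}
x^2+A^2r^2+K|xr|\ge Q\qquad\text{for all non-zero }(x,r)\in\Lambda.
\end{equation}
Let $g$ be smooth and supported in $[1,4]\times[-U,U]$, with partial derivatives of each order bounded independently of $T$. Then for $\frac14\le X\le UT^{1/2}$,
$$
\sum_{(x,r)\in\Lambda}g\Big(\frac xX,\frac{Kr}X\Big)e\Big(-\frac{\tau r}x\Big)\lesssim XQ^{-1/2}.
$$
\end{prop}

When $X=T^{1/2}$ and $Q=A$, the sum has about $T/K$ terms and the bound is $(T/K)^{3/4}$. The proof is by van der Corput's method, applied in thin boxes chosen to exploit the linearity of the phase in $r$. The resulting term $(TH)^{1/4}$ is smaller than $H$ exactly when $a>\frac13$. For comparison, in the related problem of short linear exponential sums with cusp form coefficients, the bound of \cite{EK,JV} is $H^{1/6}T^{1/3+\eps}$, which is non-trivial for $a>\frac25$.

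Sections 2, 3 and 4 deduce the theorems from Propositions \ref{prop:minor} and \ref{prop:major}. The use of Poisson summation there, and of the mollifier to suppress rational frequencies, follows \cite{LR}. Those two propositions are proved in Section 5, and Proposition \ref{prop:lattice} in Section 6.

\section{Proof of Theorem \ref{thm:twist}}

We first make a reduction valid for all $\alpha$. Let $V$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $t\asymp T$ and $j=1,2$, Mellin inversion gives
\begin{equation}\label{long}
\zeta^j=\sum_n\frac{d_j(n)}{n^{1/2+it}}V\Big(\frac n{T^3}\Big)
\end{equation}
up to a negligible error. By Stirling's formula,
\begin{equation}\label{chi}
\chi=(t/2\pi e)^{-it}\kappa(t),\qquad\kappa^{(j)}(t)\ll_jt^{-j}.
\end{equation}
In particular, if $a<\frac12$ then multiplication by $(\chi\tau^{it})^{\pm1}$ preserves admissibility.

Let $F$ be $\zeta B$, $|\zeta B|^2$ or $\zeta^2B^2$. By \eqref{long}, $F$ is essentially a combination of functions $y^{it}$ with $\log y\ll L$. Poisson summation therefore gives
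\begin{equation}\label{poisson}
\sum_\ell F(t_\ell)w(t_\ell)=\frac1\alpha\sum_{|k|\ll L}e(-k\beta/\alpha)\av F(\xi_k)+O(1),\qquad\xi_k=e^{2\pi k/\alpha}.
\end{equation}

Fix $\delta>0$ small in terms of $a$ and $\theta$, and take $\eps$ much smaller than $\delta$. Let $|j|\le2$, where $j\neq0$ is allowed only if $a<\frac12$. Call $k$ \emph{$j$-resonant} if $Q_H(\xi_k\tau^{-j})\le T^\delta$. In all other cases
\begin{equation}\label{nonres}
E_j(\xi_k)\le HT^{-\delta/2}.
\end{equation}
If $k$ is $j$-resonant and $\rho_k$ attains the minimum in $Q_H(\xi_k\tau^{-j})$, then
\begin{equation}\label{res}
\chi^j\xi_k^{it}w=\rho_k^{it}w_k,\qquad\exp\big(|2\pi k/\alpha-j\log\tau|-1\big)\le\hgt{\rho_k}\le T^\delta .
\end{equation}
Here $|w_k|=|w|$, and $w_k$ is a sum of $O(T^\delta)$ weights admissible for intervals of length $HT^{-\delta}$. We may apply Proposition \ref{prop:major} to these weights at each frequency $\rho_kh_1^{-1}h_2^{\pm1}$ with $h_1,h_2\le N$. When summed against $(h_1h_2)^{-1/2}$, the error terms contribute
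\begin{equation}\label{err}
\lesssim T^{2\delta}N^2(T/H)^{1/2}+NHT^{-2/3}\ll HT^{-2\delta},
\end{equation}
provided that $\theta<\frac14(3a-1)$.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
The term $k=0$ of \eqref{poisson} is the integral. Since $a>\frac12$, only $0$-resonance can occur. By Proposition \ref{prop:minor}(ii) and \eqref{nonres}, the non-resonant $k$ contribute $O(HT^{-\delta/3})$. Apart from \eqref{err}, a resonant $k$ contributes
$$
\ll HL\sum_{h_1,h_2\le N}\frac{d_r(h_1)d_r(h_2)}{(h_1h_2\hgt{\rho_kh_2/h_1})^{1/2}}\ll HL^{O(1)}\hgt{\rho_k}^{-1/3},
$$
on majorizing the sum by its Euler product over $p\le T$. By \eqref{res} the terms with $|k|>(\log L)^2$ are acceptable. For the others we use Waldschmidt's inequality, in the form quoted in \cite[Section 2]{LR}:
$$
|e^{\pi m}-p/q|\ge\exp\big(-2^{72}\log(2m)\log p\,\log\log p\big).
$$
Since $|\log\rho_k-2\pi k|\le T^\delta/H$, it gives $\log\hgt{\rho_k}\gg L^{1/2}$ for $0<|k|\le(\log L)^2$. The theorem follows.
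\end{proof}

\section{Proof of Theorem \ref{thm:moll}}

Take $B=M$, with coefficients $b(n)$. By Proposition \ref{prop:minor} and \eqref{nonres}, with an error $O(HT^{-\delta/3})$ we may keep in \eqref{poisson} only those $k$ that are $j$-resonant for a value of $j$ occurring in the relevant part of that proposition. For these,
$$
\av F(\xi_k)=\int\chi^{-j}F\cdot\rho_k^{it}w_k\,dt .
$$
The possibilities for $\chi^{-j}F$ are listed below. The last column is used in Lemma \ref{lem:arith}.
$$
\begin{array}{c|c|c|l}
F&j&\chi^{-j}F&\mathcal R\\ \hline
\zeta M&0&\zeta M&1\\
&1&\bar\zeta M&\zeta(1+z_1)^{-1}\\ \hline
|\zeta M|^2&0&|\zeta|^2|M|^2&\zeta(1+z_1+z_2)\,\zeta(1+z_1+u)^{-1}\zeta(1+z_2+u)^{-1}\\
&1&\bar\zeta^2|M|^2&\zeta(1+z_1+z_2)\,\zeta(1+z_1)^{-2}\\
&-1&\zeta^2|M|^2&\zeta(1+z_1+z_2)\,\zeta(1+z_2)^{-2}\\ \hline
\zeta^2M^2&0&\zeta^2M^2&1\\
&1&|\zeta|^2M^2&\zeta(1+z_1+u)^{-1}\zeta(1+z_2+u)^{-1}\\
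&2&\bar\zeta^2M^2&\zeta(1+z_1)^{-2}\zeta(1+z_2)^{-2}
\end{array}
$$

To the factor $\zeta^r$ ($r=1,2$) attach the function $\mathfrak m(\rho)$ equal to $d_r(\rho)\rho^{-1/2}$ on the integers and to $0$ elsewhere. To $\bar\zeta^r$ attach the same function evaluated at $1/\rho$. To $|\zeta|^2$ attach
\begin{equation}\label{mfun}
\mathfrak m(\rho)=\hgt\rho^{-1/2}\Big(\log\frac t{2\pi\hgt\rho}+2\gamma\Big)=\frac1{2\pi i}\oint_{|u|=1/(2L)}\Big(\frac{e^{2\gamma}t}{2\pi}\Big)^u\hgt\rho^{-1/2-u}\frac{du}{u^2}.
\end{equation}
Then in every row
\begin{equation}\label{S}
\av F(\xi_k)=\int S(\rho_k)w_k\,dt+O(HT^{-\delta}),\qquad
S(\rho)=\sum_{h_1,h_2}\frac{b(h_1)b(h_2)}{\sqrt{h_1h_2}}\,\mathfrak m(\rho h_1^{-1}h_2^{\mp1}).
\end{equation}
The upper sign goes with $M^2$ and the lower with $|M|^2$, and $h_2$ is omitted in the first two rows. For $|\zeta|^2$, this follows from Proposition \ref{prop:major} and \eqref{err}. In the other rows it follows from \eqref{long}. Indeed $\rho'=\rho_kh_1^{-1}h_2^{\mp1}$ has $\hgt{\rho'}\le HT^{-2\delta}$, so any non-zero $\log(\rho'n^{\pm1})$ is $\gg T^{2\delta}/H$ in size and gives a negligible integral.

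The next lemma extends Lemma 1 of \cite{LR}, which treats the third row.

\begin{lemma}\label{lem:arith}
Let $t\asymp T$. Unless $j=0$ and $\rho=1$, we have $S(\rho)\ll L^{-1/2}\hgt\rho^{-1/3}$.
\end{lemma}

\begin{proof}
Insert \eqref{mfun} where it applies, and
$$
b(h_i)=\frac{\mu(h_i)}{2\pi i\log N}\int_{(1/L)}\Big(\frac N{h_i}\Big)^{z_i}\frac{dz_i}{z_i^2}.
$$
The sum over $h_1,h_2$ becomes an absolutely convergent Euler product $\mathcal Z$. If $\nu$ is the exponent of $p$ in $\rho$, its factor at $p$ is
\begin{equation}\label{local}
\sum_{e_1,e_2\in\{0,1\}}(-p^{-1/2-z_1})^{e_1}(-p^{-1/2-z_2})^{e_2}\,c(\nu-e_1\mp e_2),
\end{equation}
with $e_2=0$ in the first two rows. Here $c(\nu)=p^{-|\nu|(1/2+u)}$ for $|\zeta|^2$, and $c(\nu)=\mathfrak m(p^\nu)$ otherwise.

If $\nu=0$, then \eqref{local} is the Euler factor of $\mathcal R$ times $1+O(p^{-3/2})$. If $\nu\ne0$, it is $O(|\nu|p^{-|\nu|(1/2-1/L)})$. Hence $\mathcal Z\ll\hgt\rho^{-2/5}|\mathcal R|$.

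Suppose now that $j=0$ and $\nu\ge1$. In the three rows concerned, \eqref{local} equals respectively
\begin{gather*}
p^{-\nu/2}(1-p^{-z_1}),\qquad c(\nu)(1-p^{u-z_1})(1-p^{-1-u-z_2}),\\
p^{-\nu/2}\big(\nu+1-\nu p^{-z_1}-\nu p^{-z_2}+(\nu-1)p^{-z_1-z_2}\big).
\end{gather*}
For $\nu\le-1$ the first and third are replaced by $0$, and $z_1,z_2$ are interchanged in the second. All of these vanish at $z_1=z_2=u=0$. Put $m(z)=\min(1,|z|)$. It follows that
$$
\mathcal Z\ll\hgt\rho^{-1/3}|\mathcal R|\sum_im(z_i)\qquad\text{if $j=0$ and $\rho\ne1$.}
$$

For $\tRe z>0$ we have $\zeta(1+z)^{\pm1}\ll m(z)^{\mp1}\log^7(3+|z|)$. On the line $\tRe z=1/L$, uniformly for $\tRe z'=1/L$,
$$
\frac1L\int\frac{|dz|}{|z|^2}\ll1,\qquad
\frac1L\int m(z)\frac{|dz|}{|z|^2}\ll\frac{\log L}L,\qquad
\frac1L\int\frac{m(z)^2}{m(z+z')}\frac{|dz|}{|z|^2}\ll\frac{\log L}L,
$$
and powers of $\log(3+|z|)$ do not affect these bounds. In the six rows without $u$, at least one integral is of the second or third type. In the two rows with $u$ both integrals are, while the integral over $u$ costs a factor $L$. So in all cases $S(\rho)\ll\hgt\rho^{-1/3}(\log L)^2/L$.
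\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moll}]
By \eqref{res}, for each $j$ the sum of $\hgt{\rho_k}^{-1/3}$ over the $j$-resonant $k$ is $O(1)$. If $j=0$ and $\rho_k=1$, then $k=0$. Hence by \eqref{S} and Lemma \ref{lem:arith}, the terms $k\ne0$ in \eqref{poisson} contribute $O(HL^{-1/2})$.

For $k=0$ we take $j=0$, $\rho_0=1$ and $w_0=w$. If $F$ is $\zeta M$ or $\zeta^2M^2$, then $S(1)=1$. If $F=|\zeta M|^2$, then
$$
S(1)=\sum_{h_1,h_2\le N}\frac{b(h_1)b(h_2)}{[h_1,h_2]}\Big(\log\frac{t(h_1,h_2)^2}{2\pi h_1h_2}+2\gamma\Big)=1+\frac1\theta+o(1)
$$
uniformly for $t\asymp T$. This is the classical evaluation of the main term in Levinson's mollified moment; see \cite{BCH}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:runs}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $c$ is continuous, and an interval can be cut into shorter ones. We may therefore assume that $a\ne\frac12,1$. Take $0\le\phi\le1$ and $0<\theta<\frac14\min(3a-1,a)$, so that all three parts of Theorem \ref{thm:moll} apply.

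Put $X_\ell=\tRe(\zeta M)(\frac12+it_\ell)$. Taking the real part amounts to using a two-piece mollifier, as in Michel and VanderKam \cite{MV}. Since $2(\tRe z)^2=|z|^2+\tRe z^2$, Theorem \ref{thm:moll} gives
$$
\sum_\ell X_\ell\,w(t_\ell)=\Phi+o(H),\qquad\sum_\ell X_\ell^2\,w(t_\ell)=\Big(1+\frac1{2\theta}\Big)\Phi+o(H).
$$
As $X_\ell=0$ whenever $\zeta(\frac12+it_\ell)=0$, the Cauchy--Schwarz inequality yields
$$
\mathcal N(T,H)\ge\frac{2\theta}{1+2\theta}\,\Phi+o(H).
$$
Now let $\int\phi\to1$ and $\theta\to\frac14\min(3a-1,a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:runs}]
Apply \eqref{poisson} and Proposition \ref{prop:minor}(ii) with $B=1$ on an interval of length $T^{1/3+\eps}$ centred at $T$. This shows that the sum of $|\zeta(\frac12+it_\ell)|^2$ over $t_\ell\in[T,T+H]$ is $\lesssim T^{1/3}$. Take $\theta=\eps$, so that $M\lesssim1$. The first part of Theorem \ref{thm:moll} and the Cauchy--Schwarz inequality give $H^2\lesssim\mathcal N(T,H)\,T^{1/3}$.
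\end{proof}

\section{Proof of Propositions \ref{prop:minor} and \ref{prop:major}}

Let $W(x)=\frac1{2\pi i}\int_{(1)}x^{-z}e^{z^2}\frac{dz}z$, so that $x^jW^{(j)}(x)\ll_{j,C}(1+x)^{-C}$. For $t\asymp T$ we have the standard approximate functional equations
\begin{align}
|\zeta|^2&=2\sum_{m,n\ge1}\frac1{\sqrt{mn}}\Big(\frac nm\Big)^{it}W\Big(\frac{2\pi mn}t\Big)+O(T^{-2/3}),\label{afe2}\\
\zeta&=\mathcal D+\chi\overline{\mathcal D}+O(T^{-1/2}),\qquad\mathcal D=\sum_{n\ge1}n^{-1/2-it}\,W\big(n\sqrt{2\pi/t}\big).\label{afe1}
\end{align}
The first is proved in \cite[Section 6]{LR}, and the second follows from the same contour shift.

\subsection{Bounds without cancellation}
All parameters in the next two lemmas are at most a fixed power of $T$, except for $\xi$ and $y$.

\begin{lemma}\label{lem:farey}
For $K,Z\ge1$ and $\xi>0$,
\begin{equation}\label{farey1}
\sum_{q_K(\rho,\xi)\le Z}q_K(\rho,\xi)^{-1/2}\lesssim Q_K(\xi)^{-1/2}+\frac{Z^{1/2}}K.
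\end{equation}
If moreover $0<A\le K$, then for either sign
\begin{equation}\label{farey2}
\sum_{h_1,h_2\le N}\frac{\min\big(A,Q_K(\xi h_1^{-1}h_2^{\pm1})\big)^{-1/2}}{\sqrt{h_1h_2}}\lesssim Q_K(\xi)^{-1/2}+NA^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $\log\rho$ with $\hgt\rho\asymp Z_1$ are $\gg1/Z_1$ apart. So $O(1+Z_2/K)$ of them have $q_K(\rho,\xi)\asymp Z_2$. Summing over dyadic $Z_1\ll Z_2$ and $Q_K(\xi)\ll Z_2\ll Z$ gives \eqref{farey1}.

In \eqref{farey2} write $\eta=h_1^{-1}h_2^{\pm1}$. The terms with $Q_K(\xi\eta)>A$ contribute $O(NA^{-1/2})$. For any other term, let $\rho\eta$ attain the minimum in $Q_K(\xi\eta)$. Then $h_1h_2\hgt{\rho\eta}=n^2\hgt\rho$ for some integer $n$, so that
$$
h_1h_2\,Q_K(\xi\eta)=n^2q_K(\rho,\xi)\le N^2A.
$$
By the divisor bound each pair $(\rho,n)$ arises $\lesssim1$ times. Now apply \eqref{farey1}, and note that $A^{1/2}/K\le A^{-1/2}$.
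\end{proof}

\begin{lemma}\label{lem:triv}
Let $|j|\le2$. Put $(H_j,K_j)=(H,H)$ if $j=0$ or $a<\frac12$, and $(H_j,K_j)=(T^{1/2},T/H)$ otherwise. Then $\av{\chi^j}(y)\ll H_j$, and this integral is negligible unless $|\log(y\tau^{-j})|\le U/K_j$. Moreover
$$
\sum_{\hgt\rho\le Z}\hgt\rho^{-1/2}\,|\av{\chi^j}(\xi/\rho)|\lesssim E_j(\xi)+Z^{1/2}H_j/K_j,
$$
even if the admissible weight varies from term to term.
\end{lemma}

\begin{proof}
If $j=0$ or $a<\frac12$, then $\av{\chi^j}(y)$ is the Fourier transform of an admissible weight at $\log(y\tau^{-j})$. Otherwise, by \eqref{chi}, the phase has derivative $\log(y\tau^{-j})+O(H/T)$ and second derivative of size $1/T$. The first two claims then follow from the second derivative test and repeated integration by parts \cite[Lemma 8.1]{BKY}. The terms that are not negligible have $q_{K_j}(\rho,\xi\tau^{-j})\le2U\hgt\rho$, so the last claim follows from \eqref{farey1}.
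\end{proof}

We shall apply Lemma \ref{lem:triv} to products of boundedly many Dirichlet polynomials and their conjugates. In such a product the terms proportional to $\rho^{-it}$ have total size $\lesssim\hgt\rho^{-1/2}$, by the divisor bound.

\subsection{Proof of Proposition \ref{prop:minor}(i)}
Insert \eqref{afe1}, in which only $n\le UT^{1/2}$ matter. If $a>\frac12$, the claim follows from Lemma \ref{lem:triv} with $j=0,1$ and $Z=UNT^{1/2}$.

Let $a<\frac12$. The terms with $n\le H$ contribute $\lesssim E_0+E_1+(NH)^{1/2}$ by the same lemma. Consider the remaining terms of $\mathcal D$ or of $\chi\overline{\mathcal D}$. For each term of $B$, the integral over $t$ confines $n$ to an interval of length $O(Ux/H)$ around some $x$ with $H\ll x\lesssim T^{1/2}$. For fixed $t$, the third derivative test \cite[Theorem 5.11]{Ti} bounds the sum of $n^{\pm it}$ over any subinterval by
$$
\lesssim\frac xH\Big(\frac T{x^3}\Big)^{1/6}+\Big(\frac xH\Big)^{1/2}\Big(\frac{x^3}T\Big)^{1/6}\lesssim x^{1/2}T^{1/12}H^{-1/2}.
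$$
By partial summation these terms contribute $\lesssim N^{1/2}T^{1/12}H^{1/2}$ in all.\qed

\subsection{Proof of Proposition \ref{prop:minor}(ii)}
Take $K=H$ in Proposition \ref{prop:lattice}, so that
$$
J=(T/H)^{1/2},\qquad A=H^{3/2}T^{-1/2}>1,\qquad HA^{-1/2}=(TH)^{1/4}.
$$
Put $y_0=\max(A,J)$. On expanding $P$ we meet the integrals $\av{|\zeta|^2}(y)$ with $y=\xi h_1^{-1}h_2^{\pm1}$.

\medskip\noindent\textbf{First range: $y>y_0$ or $y<1/y_0$.}
If $y>y_0$, write $|\zeta|^2=\chi\bar\zeta^2$ and use \eqref{long}. By Lemma \ref{lem:triv} only $n\ll T/y_0$ matter, and all such $h_1,h_2$ together contribute
$$
\lesssim E_1+N(T/y_0)^{1/2}H_1/K_1=E_1+N(TH)^{1/4}.
$$
Here we used that $y_0=J$ if $a<\frac12$ and $y_0=A$ if $a>\frac12$. The range $y<1/y_0$ is treated in the same way, using $|\zeta|^2=\chi^{-1}\zeta^2$, and gives $E_{-1}$ in place of $E_1$.

\medskip\noindent\textbf{Second range: $1/y_0\le y\le y_0$.}
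By \eqref{farey2} it is enough to show that
\begin{equation}\label{key}
\av{|\zeta|^2}(y)\lesssim H\min(A,Q_H(y))^{-1/2}.
\end{equation}
For $(m,n)\in\mathbb Z^2$ put
$$
u=m/\sqrt y,\qquad v=n\sqrt y,\qquad x=\tfrac12(u+v),\qquad r=u-v.
$$
The points $(x,r)$ form a lattice $\Lambda$ of covolume $1$. By \eqref{afe2}, up to $O(HT^{-2/3})$ the integral in \eqref{key} is
$$
2H\sum_{m,n\ge1}\frac{(u/v)^{-iT}}{\sqrt{uv}}\int w(T+Hs)\,W\Big(\frac{2\pi uv}{T+Hs}\Big)(u/v)^{-iHs}\,ds .
$$
The inner integral is uniformly a Schwartz function of $H\log(u/v)$. Split the sum smoothly into ranges $X\le x\le4X$. With a negligible error we may assume that $X\le UT^{1/2}$, and insert a smooth cutoff to $|r|\le UX/H$. We have
$$
uv=x^2-r^2/4,\qquad\log(u/v)=2\operatorname{artanh}(r/2x)=r/x+O(|r/x|^3).
$$
Since $TU^3/H^3\le1$, the terms of order three and higher can be moved from the phase into the weight. Each range is then $H/X$ times a sum of the kind in Proposition \ref{prop:lattice}.

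It remains to verify \eqref{hyp} with $Q=\min(A/2,Q_H(y))$. If $mn>0$, then $x^2\ge mn$ and $|xr|=mn\,|\sinh\log(u/v)|$, so that
$$
x^2+H|xr|\ge mn\big(1+H|\log(m/ny)|\big)\ge Q_H(y).
$$
If $mn<0$, then $|r|\ge2$ and $A^2r^2\ge A$. If exactly one of $m,n$ vanishes, then $2|xr|=r^2\ge1/y_0$, so that $A^2r^2+H|xr|\ge A(A+J/2)/y_0\ge A/2$. This proves \eqref{key}.\qed

\subsection{Proof of Proposition \ref{prop:minor}(iii)}
We have $\zeta^2=\chi|\zeta|^2$. If $a<\frac12$, apply part (ii) at $\xi/\tau$ with the admissible weight $\chi\tau^{it}w$.

Let $a>\frac12$. This time take $K=T/H$, so that $J=H^{1/2}$ and $A=TH^{-3/2}$. Write $\xi/(h_1h_2)=\tau y$. We must estimate $\av{\zeta^2}(\tau y)$.

\medskip\noindent\textbf{First range: $y<1/A$ or $y>J$.}
If $y<1/A$, use \eqref{long}. Only $n\ll H^{3/2}$ matter, and Lemma \ref{lem:triv} with $j=0$ gives a total $\lesssim E_0+NH^{3/4}$. If $y>J$, write $\zeta^2=\chi^2\bar\zeta^2$. Only $n\ll TH^{-1/2}$ matter, and Lemma \ref{lem:triv} with $j=2$ gives a total $\lesssim E_2+NH^{3/4}$.

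\medskip\noindent\textbf{Second range: $1/A\le y\le J$.}
Define $u,v$ as before, but now put $x=u$ and $r=u-v$. This again gives a lattice of covolume $1$. Insert \eqref{afe2} into $\zeta^2=\chi|\zeta|^2$. By \eqref{chi}, the phase of $\chi\cdot(\tau v/u)^{it}$ is stationary at $t=Tv/u=T-H\cdot Kr/x$. Since $a>\frac12$, the stationary phase expansion \cite[Proposition 8.2]{BKY} gives, up to $O(T^{-100})$,
$$
\int\chi\,\Big(\frac{\tau v}u\Big)^{it}w(t)W\Big(\frac{2\pi uv}t\Big)dt=T^{1/2}e\Big(\tau-\frac{\tau r}x\Big)\,g_0\Big(\frac{Kr}x,\log\frac{uv}T\Big)
$$
for $uv\le UT$. Here $g_0$ has bounded derivatives of each order, and vanishes unless $|Kr/x|\le1$. The terms with $uv>UT$ are negligible. So each range $x\asymp X$ is $T^{1/2}/X$ times a sum of the kind in Proposition \ref{prop:lattice}.

We check \eqref{hyp}. If $mn\neq0$ and $\frac12\le u/v\le2$, then $x^2+K|xr|\gg Q_K(y)$. In all other cases with $mn\ne0$ we have $|r|\ge|v|/2$, so $K|xr|\ge K/2\ge A/2$. If $n=0\ne m$, then $K|xr|\ge K/y\ge A$. If $m=0\ne n$, then $A^2r^2\ge A^2y\ge A$. Therefore
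$$
\av{\zeta^2}(\tau y)\lesssim T^{1/2}\min(A,Q_K(y))^{-1/2}.
$$
By \eqref{farey2} this range contributes $\lesssim T^{1/2}(1+NA^{-1/2})=E_1+NH^{3/4}$.\qed

\subsection{Proof of Proposition \ref{prop:major}}
Let $\rho=p/q$ in lowest terms. Insert \eqref{afe2} and sort the terms by $j=qm-pn$. For fixed $t$, those with $j=0$ give
$$
\frac2{\sqrt{pq}}\cdot\frac1{2\pi i}\int_{(1)}\zeta(1+2z)\Big(\frac t{2\pi pq}\Big)^ze^{z^2}\frac{dz}z .
$$
On moving the contour far to the left, the pole at $z=0$ produces the main term.

Now consider $j\ne0$ and $n\asymp X$. With a negligible error we may assume that $|j|\ll UpX/H$ and $mn\asymp pX^2/q\lesssim T$. Fix $j$ and $t$. Then $n$ runs over a residue class modulo $q$, and the phase is $-t\log(1+j/pn)$. Put $Y=X/q$ and $G=T|j|/(pX)$, so that $Y\lesssim G\lesssim T/H$. Along the residue class the second derivative of the phase has size $G/Y^2$. By \cite[Theorem 5.9]{Ti}, the exponential sum over any subinterval is
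$$
\ll1+G^{1/2}+YG^{-1/2}\lesssim(T/H)^{1/2}.
$$
After partial summation, the range $n\asymp X$ contributes
$$
\lesssim H\cdot\frac{pX}H\cdot\Big(\frac{pX^2}q\Big)^{-1/2}\Big(\frac TH\Big)^{1/2}=\Big(\frac{pqT}H\Big)^{1/2}.
$$
There are $O(L)$ ranges, and the proposition follows.\qed

\section{Proof of the technical Proposition \ref{prop:lattice}}

Denote the sum by $\mathcal S$, and put
$$
\sigma=Q/A,\qquad R=X/J,\qquad Y=R/\sqrt A .
$$
Then $X/K=Y/\sqrt A$, $T/X^2=J/Y^2$ and $Y^2\lesssim J$.

We begin by observing that
\begin{equation}\label{count}
\#\{(x,r)\in\Lambda:\ x\asymp X,\ r\ll UX/K\}\lesssim X^2/K+XQ^{-1/2}.
\end{equation}
If these points are not all on one line through the origin, their number is bounded by a constant times the area of a symmetric box containing them. Otherwise they are multiples of one primitive vector $(x',r')$ with $r'\ll U|x'|/K$, and then \eqref{hyp} gives $Q\lesssim x'^2$. This proves \eqref{count}.

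If $Y\le1$, then $X/K\le Q^{-1/2}$ and \eqref{count} already gives the proposition. We assume from now on that $Y>1$.

\subsection{Reduction to a counting problem}
Let $\psi$ be smooth and supported in $[-1,1]$, with $\int\psi=1$. Let $\Sigma(x_0)$ be the sum $\mathcal S$ with the extra factor $\psi((x-x_0)/R)$. Write $\mathbb E$ for the average over $x_0\in[X/2,5X]$. Then $\mathcal S\ll(X/R)\,\mathbb E|\Sigma|$, so it suffices to prove that
\begin{equation}\label{goal}
\mathbb E|\Sigma|\lesssim Y\sigma^{-1/2}.
\end{equation}

The points $z=(x/\sqrt A,\,r\sqrt A)$ form a lattice $\Lambda'$ of covolume $1$, and \eqref{hyp} becomes
\begin{equation}\label{hyp2}
|z|^2+J|z_1z_2|\ge\sigma\qquad(0\ne z\in\Lambda').
\end{equation}
In particular the length $\mu$ of a shortest non-zero vector of $\Lambda'$ satisfies $J\mu^2\gg\sigma$.

Put $\lambda=\tau/x_0^2\asymp J/Y^2$ and $z^0=(x_0/\sqrt A,0)$. We have
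$$
-\frac{\tau r}x=\lambda xr-\frac{2\tau r}{x_0}-\frac{\tau r(x-x_0)^2}{x_0^2\,x}.
$$
Since $\tau(X/K)R^2/X^3\asymp1$, the last term may be absorbed into the weight. Thus, for some real $\omega$,
$$
\Sigma(x_0)=\sum_{z\in\Lambda'}G\Big(\frac{z-z^0}Y\Big)e(\lambda z_1z_2+\omega z_2),
$$
where $G$ is supported in $[-1,1]\times[-U,U]$ and its derivatives of order $j$ are $O_j(U^j)$. Opening the square,
$$
|\Sigma(x_0)|^2\le\sum_{d\in\Lambda'}\bigg|\sum_{z\in\Lambda'}G\Big(\frac{z+d-z^0}Y\Big)\overline G\Big(\frac{z-z^0}Y\Big)e\big(\lambda(d_2z_1+d_1z_2)\big)\bigg| .
$$
Apply Poisson summation in $z$. The dual lattice consists of the vectors $(-f_2,f_1)$ with $f\in\Lambda'$. With $\bar d=(d_1,-d_2)$, the term indexed by $f$ is $\ll_CUY^2(1+Y|f-\lambda\bar d|/U)^{-C}$ for every $C$. Hence
\begin{equation}\label{square}
|\Sigma(x_0)|^2\lesssim Y^2\,\mathcal P(\lambda),
\end{equation}
where $\mathcal P(\lambda)$ is the number of pairs $d,f\in\Lambda'$ with
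$$
|d|\le U^2Y,\qquad|f-\lambda\bar d|\le U^2/Y .
$$

\subsection{Counting pairs of lattice points}

\begin{lemma}\label{lem:pairs}
We have $\mathbb E\,\mathcal P(\lambda)\lesssim\sigma^{-1}+(Y\mu)^{-1}$.
\end{lemma}

\begin{proof}
First take the pairs with $|d|\le U^3Y/J$. For these $|f|\lesssim1/Y$. A disc of radius $\varrho$ about the origin contains $O(1+\varrho/\mu+\varrho^2)$ points of $\Lambda'$, and $Y/J\lesssim1/Y\le1$. So the number of such pairs is
$$
\lesssim\Big(1+\frac Y{J\mu}\Big)\Big(1+\frac1{Y\mu}\Big)\lesssim1+\frac1{Y\mu}+\frac1{J\mu^2}\ll\frac1\sigma+\frac1{Y\mu}.
$$

Next take the pairs with $|d|\asymp D$, where $U^3Y/J\le D\le U^2Y$. Then $|f|\asymp JD/Y^2$. Put $\vartheta=Y/(JD)$. A given pair $(d,f)$ is counted for a proportion $\lesssim\vartheta$ of the values of $x_0$. It is counted at all only if the angle between $f$ and $\bar d$ is $\lesssim\vartheta$.

Write $d$ and $f$ as positive multiples of primitive vectors $d'$ and $f'$. Restrict $|d'|$ and $|f'|$ to dyadic ranges, and let $m_1\le m_2$ be the sizes of these two ranges. Each pair $(d',f')$ comes from $O(JD^2/(Y^2m_1m_2))$ pairs $(d,f)$. Two independent lattice vectors of length $O(m)$ make an angle $\gg m^{-2}$. So there are $O(1+m_1^2)$ choices for the shorter of $d',f'$, and then $\lesssim1+\vartheta m_2^2$ choices for the other. These ranges therefore contribute to $\mathbb E\,\mathcal P(\lambda)$ an amount
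\begin{equation}\label{four}
\lesssim\frac DY\cdot\frac{(1+m_1^2)(1+\vartheta m_2^2)}{m_1m_2}
=\frac D{Ym_1m_2}+\frac{Dm_1}{Ym_2}+\frac{m_2}{Jm_1}+\frac{m_1m_2}J .
\end{equation}
We may assume that at least one pair occurs. The second term is $\lesssim1$. So is the fourth, since $m_1m_2\ll JD^2/Y^2$. The third is $\lesssim1/(Y\mu)$, since $m_1\gg\mu$ and $m_2\lesssim J/Y$.

For the first term, take any pair $(d',f')$ that occurs. If $d'$ and $f'$ are independent, then $m_1m_2\gg1$ and the term is $\lesssim1$. Otherwise $f'=\pm d'$. The line through $d'$ then makes an angle $\lesssim\vartheta$ with its reflection in the first axis, which means that $|d_1'd_2'|\lesssim\vartheta|d'|^2$. By \eqref{hyp2},
$$
\sigma\lesssim|d'|^2(1+J\vartheta)\lesssim m_1m_2\,Y/D,
$$
so the first term of \eqref{four} is $\lesssim1/\sigma$. Summing over the $O(L^3)$ dyadic ranges proves the lemma.
\end{proof}

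\subsection{Completion of the proof}
The term $(Y\mu)^{-1}$ in Lemma \ref{lem:pairs} is large only if $\Lambda'$ has a very short vector. We compensate for it by discarding the empty boxes.

Let $\varpi\le1$ be the proportion of $x_0$ for which $\Sigma(x_0)\ne0$. For such an $x_0$ the box $z^0+[-Y,Y]\times[-UY,UY]$ contains a point of $\Lambda'$. Adding multiples of a shortest vector, we see that the doubled box contains at least $Y/\mu$ points. On the other hand, by \eqref{count} the average number of points in the doubled box is
$$
\lesssim\frac RX\Big(\frac{X^2}K+\frac X{Q^{1/2}}\Big)=Y^2+Y\sigma^{-1/2}\ll Y^2\sigma^{-1/2}.
$$
Hence $\varpi\lesssim Y\mu\,\sigma^{-1/2}$. By the Cauchy--Schwarz inequality, \eqref{square} and Lemma \ref{lem:pairs},
$$
(\mathbb E|\Sigma|)^2\le\varpi\,\mathbb E|\Sigma|^2\lesssim Y^2\Big(\frac1\sigma+\frac\varpi{Y\mu}\Big)\lesssim\frac{Y^2}\sigma .
$$
This is \eqref{goal}, and Proposition \ref{prop:lattice} is proved.\qed

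\end{document}
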